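\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Dav}{\mathsf D}
\newcommand{\kk}{\mathsf k}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On Liu's lower bounds for the Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dav(G)$ be the Davenport constant of a finite abelian group $G$, and let $\Dav^*(G)$ be its classical lower bound. C.~Liu proved an explicit inequality showing that $\Dav(G)-\Dav^*(G)$ grows at least logarithmically in $r$ over non-$p$-groups $G=C_n^r\oplus C_{kn}$ with $n,k\ge2$. We give a short proof of this inequality, with the same constants and without case distinctions. We ask the zero-sum subsequences of an auxiliary sequence to have equal cross numbers instead of equal lengths, which removes the most technical step of the original proof. The argument also allows cyclic summands of different orders, and so it sharpens Liu's bound for general non-$p$-groups.
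\end{abstract}

\maketitle

\section{Introduction and main results}

The Davenport constant is one of the oldest invariants of zero-sum theory, and it controls the factorization of irreducible algebraic integers into prime ideals (see \cite{GHK}). The purpose of this paper is to simplify the proof of a lower bound for it due to Liu \cite{Liu20}.

For a finite abelian group $G$, the Davenport constant $\Dav(G)$ is one more than the maximal length of a \emph{zero-sum free} sequence over $G$, that is, of a sequence in which no nonempty subsequence has sum $0$. Write $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$. Taking $n_j-1$ copies of a generator of each summand gives
\[
\Dav(G)\ge \Dav^*(G):=1+\sum_{j=1}^r(n_j-1).
\]
This bound is exact for $p$-groups and in rank at most two \cite[Chapter 5]{GHK}, but Baayen showed that it is not exact for $C_2^4\oplus C_6$ \cite[Theorem 8.1]{vEB}. We recall some later results on the difference $\Dav(G)-\Dav^*(G)$.

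\begin{enumerate}
\item It is positive for infinitely many groups of rank four. (Geroldinger and Schneider \cite{GS}, 1992)

\item It grows at least logarithmically in $r$ over $C_2^r\oplus C_{2k}$, for fixed odd $k>1$. (Mazur \cite{Mazur}, 1992)

\item Let $G=C_n^r\oplus C_{kn}$, let $p$ be a prime divisor of $n$, let $k_1\ge2$ be a divisor of $k$ with $p\nmid k_1$, and write $kn=k_1m$. If $\ell\ge1$, $1\le t\le k_1-1$ and $r\ge t\theta(\ell)\ge1$, with $\theta$ as in \eqref{eq:theta} below, then
\begin{equation}\label{eq:main}
\Dav(G)\ge\Dav^*(G)+t(p-1)\ell-tm.
\end{equation}
(Liu \cite[Theorem 4.3]{Liu20}, 2020)

\item It is unbounded among the groups of any fixed rank $r\ge5$. (Wang \cite{Wang}, 2026)

\item It grows at least linearly in $r$ over $C_n^r$ when $n$ has two distinct prime divisors. (Gao, Geroldinger, Wang and Zeng \cite[Theorem 1.1]{GGWZ}, 2026)
\end{enumerate}

Our subject is the third result, the main theorem of \cite{Liu20}. The fifth gives more for large $r$ when it applies, but it excludes prime powers $n$.

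Liu derives \eqref{eq:main} from long \emph{non-dispersive} sequences over $C_n^r$, whose nonempty zero-sum subsequences all have one length. The proof has three steps. The first defines a set of vectors recursively and evaluates a sum of residues over it, in three cases. The second deletes and alters some of these vectors to make the lengths equal, with separate constructions for $p$ odd, for $p=2<\ell$ and for $p=\ell=2$. The third translates the resulting sequences along the summand $C_{kn}$. For $n=2$ and $k$ odd, Liu has since given a short proof by binary simplex codes \cite[Proposition 3.3]{Liu26}. That argument takes place in a vector space, and does not meet the difficulty of the second step, which comes from composite $n$.

We show that the second step can be omitted for every $n$. The \emph{cross number} of a sequence $T=g_1\cdot\ldots\cdot g_h$, introduced by Krause \cite{Krause}, is
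\[
\kk(T)=\sum_{i=1}^h\frac1{\ord(g_i)}.
\]
The unaltered vectors give a sequence whose nonempty zero-sum subsequences may differ in length but all have the same cross number (Theorem \ref{thm:cross}). This is enough for the third step, once each term $g$ is translated by an amount proportional to $1/\ord(g)$ (Lemma \ref{lem:lift}). The first step reduces to counting points off a hyperplane (Proposition \ref{prop:count}). These three statements prove \eqref{eq:main} in full, and they do not require the $r$ cyclic summands to have the same order (Theorem \ref{thm:main}).

The set of vectors, the identity it satisfies, and the use of $t$ independent blocks are taken from \cite{Liu20}. For prime $n$ our sequences are essentially Liu's. The hyperplane count is the classical proof that a simplex code has constant weight (see \cite{MS}). What we add is the passage from lengths to cross numbers.

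The remaining statements are not needed for \eqref{eq:main}. They recover the other principal results of \cite{Liu20}: the theorem on non-dispersive sequences (Theorem \ref{thm:length}), the logarithmic estimate (Corollary \ref{cor:log}) and, in a sharper form, the bound for all non-$p$-groups (Theorem \ref{thm:general}).

\section{Preliminaries}

Sequences are unordered and written multiplicatively, so $g^u$ stands for $u$ copies of $g$. The length of $T$ is $|T|$ and its sum is $\sigma(T)$. The empty sequence has sum $0$ and cross number $0$. Intervals $[a,b]$ consist of integers.

Let $p$ be a prime and $\ell$ a positive integer. For $a\in\F_p$, let $|a|_p$ be its representative in $[0,p-1]$. Let $c$ be the cardinality of $\{1,-1\}\subseteq\F_p$, so that $c=2$ for odd $p$ and $c=1$ for $p=2$. Put
\begin{equation}\label{eq:theta}
\theta(\ell)=\frac{c\,(p^\ell-1)}{p-1}-\ell,\qquad w(\ell)=\frac{c\,p^{\ell-1}}2 .
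\end{equation}
The condition $\theta(\ell)\ge1$ excludes exactly the pair $(p,\ell)=(2,1)$. Under this condition, $w(\ell)\in\{1,p,p^2,\dots\}$.

Let $\mathbf M$ be the set of nonzero vectors in $\F_p^\ell$ whose first nonzero coordinate is $\pm1$. It contains the unit vectors $\varepsilon_1,\dots,\varepsilon_\ell$. We write $x\cdot v=\sum_i x_iv_i$ for $x,v\in\F_p^\ell$.

\begin{prop}\label{prop:count}
We have $|\mathbf M|=\theta(\ell)+\ell$, and every nonzero $v\in\F_p^\ell$ satisfies
\[
\sum_{x\in\mathbf M}|x\cdot v|_p=p\,w(\ell).
\]
\end{prop}

\begin{proof}
The set $\mathbf M$ contains exactly $c$ of the $p-1$ nonzero points on each line through the origin. Hence $|\mathbf M|=c(p^\ell-1)/(p-1)$, and $x\cdot v\ne0$ for exactly $c(p^\ell-p^{\ell-1})/(p-1)=cp^{\ell-1}$ vectors $x\in\mathbf M$. Each of these has $|x\cdot v|_p+|{-x}\cdot v|_p=p$. Since $\mathbf M=-\mathbf M$, twice the sum equals $cp^\ell$.
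\end{proof}

\section{On cross numbers of zero-sum subsequences}

In this section we turn the sum in Proposition \ref{prop:count} into a cross number.

\begin{thm}\label{thm:cross}
Let $H=C_{n_1}\oplus\dots\oplus C_{n_r}$, where at least $\theta(\ell)\ge1$ of the $n_j$ are divisible by $p$. Then there is a sequence $S$ over $H$ of length
\[
|S|=\sum_{j=1}^r(n_j-1)+(p-1)\ell
\]
whose nonempty zero-sum subsequences all have cross number $w(\ell)$.
\end{thm}

\begin{proof}
Let $e_j$ generate the summand $C_{n_j}$. Label the $\theta(\ell)$ vectors of $\mathbf M\setminus\{\varepsilon_1,\dots,\varepsilon_\ell\}$ as $y_j$, using distinct indices $j$ with $p\mid n_j$, and put $y_j=0$ for all other $j\in[1,r]$. Then
\[
\varphi\colon\F_p^\ell\to H,\qquad \varphi(v)=\sum_{j=1}^r\frac{n_j|y_j\cdot v|_p}{p}\,e_j
\]
is a homomorphism. Put $f_i=-\varphi(\varepsilon_i)$. As $(p,\ell)\ne(2,1)$, the vector $(-1,\dots,-1)$ is one of the $y_j$, so each $f_i$ is nonzero and has order $p$. Let
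\[
S=\prod_{j=1}^r e_j^{\,n_j-1}\prod_{i=1}^\ell f_i^{\,p-1}.
\]
Write a nonempty zero-sum subsequence as $T=\prod_j e_j^{u_j}\prod_i f_i^{v_i}$ with $u_j\in[0,n_j-1]$ and $v_i\in[0,p-1]$, and regard $v=(v_1,\dots,v_\ell)$ as a vector in $\F_p^\ell$. From $\sum_j u_je_j=\varphi(v)$ we get $u_j/n_j=|y_j\cdot v|_p/p$ for every $j$. In particular $v\ne0$, because $T$ is nonempty. Since $v_i=|\varepsilon_i\cdot v|_p$, Proposition \ref{prop:count} gives
\[
\kk(T)=\sum_{j=1}^r\frac{u_j}{n_j}+\sum_{i=1}^\ell\frac{v_i}p=\frac1p\sum_{x\in\mathbf M}|x\cdot v|_p=w(\ell).\qedhere
\]
\end{proof}

\begin{rem}
The sequence $S$ need not be non-dispersive. For $p=\ell=2$ and $H=C_{2q}=\langle e\rangle$ it is $e^{2q-1}(qe)^2$. Its nonempty zero-sum subsequences $e^q(qe)$ and $(qe)^2$ have lengths $q+1$ and $2$, and both have cross number $1$.
\end{rem}

Equal lengths play no role in Section \ref{sec:bounds}. They are of independent interest, however, and a small change in $S$ produces them.

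\begin{thm}[{\cite[Theorem 3.1]{Liu20}}]\label{thm:length}
Let $p$ be a prime divisor of $n$, and let $r\ge\theta(\ell)\ge1$. Then there is a sequence over $C_n^r$ of length $(n-1)r+(p-1)\ell$ whose nonempty zero-sum subsequences all have length $n\,w(\ell)$.
\end{thm}

\begin{proof}
Write $n=pq$ and keep the notation of the previous proof. Replace each $f_i$ in $S$ by $f_i-(q-1)e_{j(i)}$, for indices $j(i)\in[1,r]$ to be chosen. The multiplicities in a zero-sum subsequence now satisfy
\begin{equation}\label{eq:carry}
u_j\equiv q\,|y_j\cdot v|_p+(q-1)\sum_{i:\,j(i)=j}v_i \pmod n .
\end{equation}
Suppose that the right side is always less than $n$. Then \eqref{eq:carry} is an equality, so a nonempty zero-sum subsequence has $v\ne0$ and length
\[
\sum_j u_j+\sum_i v_i=q\sum_{x\in\mathbf M}|x\cdot v|_p=n\,w(\ell).
\]
The supposition needs checking only at the indices $j(i)$. For odd $p$, choose them with $y_{j(i)}=-\varepsilon_i$; the right side is $0$ if $v_i=0$ and $n-v_i$ otherwise. For $p=2<\ell$ we have $r\ge\theta(\ell)\ge\ell$, and any distinct indices will do; the right side is at most $2q-1$. For $p=\ell=2$, let $j(1)=j(2)$ be the index of the vector $(1,1)$; the right side is $0$, $2q-1$ or $2q-2$.
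\end{proof}

\section{On the lower bounds of $\Dav(G)$}\label{sec:bounds}

The next lemma is the analogue for cross numbers of \cite[Lemma 4.1]{Liu20}.

\begin{lem}\label{lem:lift}
Let $G=H_1\oplus\dots\oplus H_t\oplus C_{k_1m}$, where $t\in[1,k_1-1]$ and each $H_a$ is a finite abelian group of exponent dividing $m$. Let $w$ be an integer coprime to $k_1$. For $a\in[1,t]$, let $S_a$ be a sequence over $H_a$ whose nonempty zero-sum subsequences all have cross number $w$. Then
\[
\Dav(G)\ge\sum_{a=1}^t|S_a|+(k_1-t)m.
\]
\end{lem}

\begin{proof}
Let $e$ generate $C_{k_1m}$, and choose an integer $u$ with $uw\equiv1\pmod{k_1}$. For a sequence $T$ over $H_a$, form $T'$ by replacing each term $g$ with $g+\frac{um}{\ord(g)}\,e$. Then $\sigma(T')=\sigma(T)+um\,\kk(T)\,e$. It suffices to show that
\[
S_1'\cdot\ldots\cdot S_t'\cdot e^{(k_1-t)m-1}
\]
is zero-sum free. Suppose that a subsequence $T_1'\cdot\ldots\cdot T_t'\cdot e^z$ has sum $0$, where $T_a$ is a subsequence of $S_a$ and $0\le z<(k_1-t)m$. Projecting to $H_a$ gives $\sigma(T_a)=0$. So if $b$ of the $T_a$ are nonempty, then
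\[
0=(umwb+z)e=(bm+z)e.
\]
Since $0\le bm+z<k_1m$, we get $b=z=0$, and the subsequence is empty.
\end{proof}

\begin{thm}\label{thm:main}
Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}\oplus C_{k_1m}$ with $1<n_1\mid\dots\mid n_r\mid m$. Let $p$ be a prime not dividing $k_1$, and let $t\in[1,k_1-1]$. If at least $t\theta(\ell)\ge1$ of the $n_j$ are divisible by $p$, then
\[
\Dav(G)\ge\Dav^*(G)+t(p-1)\ell-tm.
\]
In particular, Liu's inequality \eqref{eq:main} holds.
\end{thm}

\begin{proof}
Divide the summands $C_{n_j}$ among $t$ groups $H_1,\dots,H_t$, each receiving at least $\theta(\ell)$ summands of order divisible by $p$. Let $S_a$ be the sequence over $H_a$ from Theorem \ref{thm:cross}. As $w(\ell)$ is a power of $p$, it is coprime to $k_1$, and Lemma \ref{lem:lift} gives
\[
\Dav(G)\ge\sum_{j=1}^r(n_j-1)+t(p-1)\ell+(k_1-t)m=\Dav^*(G)+t(p-1)\ell-tm.
\]
For \eqref{eq:main}, take $n_1=\dots=n_r=n$, which divides $m=(k/k_1)n$.
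\end{proof}

This completes the proof of the main theorem. We now eliminate the parameter $\ell$.

\begin{cor}\label{cor:log}
Let $G$, $p$ and $t$ be as in the first two sentences of Theorem \ref{thm:main}, and suppose that $s\ge1$ of the $n_j$ are divisible by $p$. Put $\gamma=\min\{p,3\}$. Then
\begin{equation}\label{eq:logp}
\Dav(G)-\Dav^*(G)>t(p-1)\log_p\frac{s}{\gamma t}-tm.
\end{equation}
Moreover,
\begin{equation}\label{eq:log2}
\Dav(G)-\Dav^*(G)>\log_2\frac s3-m.
\end{equation}
\end{cor}

\begin{proof}
Let $\ell$ be the least integer greater than $\log_p(s/(\gamma t))$. If $\ell\le1$, the right side of \eqref{eq:logp} is negative, because $m\ge p$. If $\ell\ge2$, then
\[
1\le\theta(\ell)<\frac{cp^\ell}{p-1}\le\gamma p^{\ell-1}\le\frac st,
\]
and Theorem \ref{thm:main} gives \eqref{eq:logp}. Inequality \eqref{eq:log2} is trivial for $s<3$. For $s\ge3$ it follows from \eqref{eq:logp} with $t=1$, since $p-1\ge\log_2p$.
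\end{proof}

As $\gamma\le p$, inequality \eqref{eq:logp} contains \cite[Corollary 4.4]{Liu20}. Because the $n_j$ may differ, we can also treat an arbitrary non-$p$-group without first selecting isomorphic summands.

\begin{thm}\label{thm:general}
Let $G$ be a finite abelian group of rank $r$ whose exponent $N$ has two distinct prime divisors. Suppose that exactly $s\ge1$ of its invariant factors are less than $N$. Then
\[
\Dav(G)-\Dav^*(G)>\log_2\frac s6-\frac N2
\ge\log_2\log\frac{N^r}{|G|}-\log_2\log\frac N2-\frac N2-\log_26 .
\]
\end{thm}

\begin{proof}
Let $n_1\mid\dots\mid n_s$ be these invariant factors. We claim that there are distinct primes $p$ and $k_1$ for which the set
\[
I=\{j\in[1,s]: p\mid n_j\text{ and }k_1\mid N/n_j\}
\]
has at least $s/2$ elements. Choose primes $p_1\mid n_1$ and $p_2\mid N/n_s$. If $p_1\ne p_2$, take $(p,k_1)=(p_1,p_2)$. Otherwise choose a prime $p_3\ne p_1$ dividing $N$. For each $j$ it divides $n_j$ or $N/n_j$, so one of the pairs $(p_3,p_1)$ and $(p_1,p_3)$ proves the claim.

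Apply \eqref{eq:log2} to $G'=\bigl(\bigoplus_{j\in I}C_{n_j}\bigr)\oplus C_N$ with $m=N/k_1\le N/2$. A zero-sum free sequence over $G'$ remains zero-sum free when we append $d-1$ copies of a generator of each omitted summand $C_d$ of $G$. Hence
\[
\Dav(G)-\Dav^*(G)\ge\Dav(G')-\Dav^*(G')>\log_2\frac s6-\frac N2.
\]
The second inequality of the theorem follows from $N^r/|G|\le(N/2)^s$.
\end{proof}

\begin{rem}
The nontrivial bound in \cite[Theorem 4.6]{Liu20} is
\[
\log_2\log\frac{N^r}{|G|}-2\log_2\log\frac N2-N+\log_2\log2+1 .
\]
The last expression in Theorem \ref{thm:general} exceeds it by $N/2+\log_2\log_2(N/2)-\log_212$. This is positive, since $N\ge6$ and $\log_23>3/2$. In particular we recover \cite[Corollary 4.7]{Liu20}: for fixed $N$, the difference $\Dav(G)-\Dav^*(G)$ tends to infinity as $|G|/N^r\to0$.
\end{rem}

\section{Concluding remarks}

Girard \cite{Girard} asked for the maximal length of a non-dispersive sequence over a given group, and Gao, Zhao and Zhuang \cite{GZZ} determined it for $C_2^r$. Lemma \ref{lem:lift} suggests the corresponding question for cross numbers.

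\medskip
\noindent
{\bf Open problem.} {\sl Given a finite abelian group $H$, how long can a sequence over $H$ be if all its nonempty zero-sum subsequences have the same cross number? For which $H$ does Theorem \ref{thm:cross} give the maximum?}

\end{document}
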